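\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\longrightarrow}

\begin{document}

\title{Extension operators on Hilbert balls: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B26, 46E15, 54C35}
\keywords{$C(K)$, extension operator, weak topology, free set}

\begin{abstract}
Avil\'es and Marciszewski proved that, in a nonseparable Hilbert space with its weak topology, no bounded linear operator extends the continuous functions on a ball to a larger concentric ball. We give a short, self-contained proof. It evaluates the operator on a sum of explicit functions, at a single point chosen by counting.
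\end{abstract}

\maketitle

\section{Introduction}\label{intro}

All compact spaces in this note are Hausdorff, and $C(K)$ is the space of continuous functions $K\To\mathbb{R}$ with the supremum norm. For a closed set $L\subset K$, the restriction map $C(K)\To C(L)$ is onto, by Tietze's theorem. We are concerned with whether it has a bounded linear right inverse.

\begin{defn}
An extension operator from $L$ to $K$ is a bounded linear map $T:C(L)\To C(K)$ such that $(Tf)|_L=f$ for all $f\in C(L)$.
\end{defn}

By the Borsuk--Dugundji theorem \cite[II.4.14]{LT}, such an operator exists whenever $L$ is nonempty and metrizable. This covers the closed balls of a separable Hilbert space in the weak topology. In the nonseparable case, Corson and Lindenstrauss \cite[Proposition 1]{CL} found that a ball is not a weakly continuous retract of any larger concentric ball. Since composition with a retraction is an extension operator, the following theorem of Avil\'es and Marciszewski \cite[Theorem 1.2]{AM} strengthens their result.

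\begin{thm}\label{balls}
Suppose that $0<\lambda<\mu$ and that $B_H$ is the closed unit ball of a nonseparable Hilbert space $H$. If $\lambda B_H$ and $\mu B_H$ carry the weak topology, then no extension operator $T:C(\lambda B_H)\To C(\mu B_H)$ exists.
\end{thm}

The proof in \cite{AM} goes through the compact spaces
$$\sigma_n(2^X)=\{\chi_A\in\{0,1\}^X : |A|\leq n\}.$$
Using the measures that represent the operator, and a combinatorial lemma about maps defined on all finite subsets of an uncountable set $X$, it is shown there that every extension operator from $\sigma_m(2^X)$ to $\sigma_n(2^X)$ has norm at least $2n-2m+1$ \cite[Theorem 4.1]{AM}. The Hilbert balls are then replaced by positive parts of $\ell_1$-balls. Finally, the estimate is transferred to them by constructing an auxiliary extension operator from a copy of $\sigma_m(2^X)$ to the smaller ball \cite[Lemma 5.2]{AM}. That copy consists of vectors with up to $m$ equal nonzero coordinates, and $m$ has to be large so that many more coordinates can be added without leaving the larger ball.

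We work instead with unit vectors that have just two nonzero coordinates: a large one, common to all of them, and a small one, which varies. Many small coordinates can still be added inside the larger ball, but each vector is now labelled by a single index. A one-line formula gives functions which take the value $1$ at these vectors and have sum at most $1$. With them, the theorem follows from the definition of the weak topology and the simplest statement on \emph{free sets}, proved by counting in Section~\ref{sectionpre}. The norm estimate for the spaces $\sigma_m(2^X)$, the measures, the change of balls and the auxiliary operator are no longer needed.

The general plan of extracting finite sets from continuity, and then evaluating at a point given by a free set, is taken from the lower estimate in \cite[Theorem 4.1]{AM}. Our use of it corresponds to the case $m=1$; extension operators on $\sigma_1(2^X)$, the one-point compactification of a discrete set, were already studied in \cite{CL}. What is new here is the choice of vectors and functions in Section~\ref{sectionballs}, which makes this case sufficient. The exact norms computed in \cite{AM} for spaces of finite sets are separate results, and we do not reprove them.

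\section{Preliminaries}\label{sectionpre}

Hilbert spaces are taken to be real, since regarding a complex space as a real one changes neither its balls nor its weak topology. On a bounded subset $K$ of a Hilbert space, the weak topology is that of coordinatewise convergence with respect to any orthonormal basis. Hence, if $g:K\To\mathbb{R}$ is weakly continuous and $g(p)>1/2$, there is a finite set of coordinates such that $g(z)>1/2$ for every $z\in K$ that agrees with $p$ on them.

The following lemma is classical. It is a weak form of the free set theorem of L\'az\'ar \cite{La}, and it is also contained in \cite[Lemma 2.3]{AM}. We include a standard counting proof.

\begin{lem}\label{free}
Let $X$ be uncountable and, for each $i\in X$, let $S_i\subset X$ be a finite set containing $i$. For every $n\geq 1$ there is an $n$-element set $A\subset X$ such that $A\cap S_i=\{i\}$ for all $i\in A$.
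\end{lem}

\begin{proof}
As $X$ is uncountable, there is $k$ such that $|S_i|\leq k$ for infinitely many $i$. Let $Y$ consist of $N>n^2k$ of these indices. For fixed $r\neq s$, at most $kN^{n-1}$ tuples $(i_1,\ldots,i_n)\in Y^n$ satisfy $i_s\in S_{i_r}$. Since $n^2kN^{n-1}<N^n$, some tuple has $i_s\notin S_{i_r}$ for all $r\neq s$. Its entries are distinct, because $i\in S_i$, and they form the set $A$.
\end{proof}

\section{Balls of a nonseparable Hilbert space}\label{sectionballs}

\begin{proof}[Proof of Theorem~\ref{balls}]
After a dilation we may assume that $\lambda=1<\mu$. Write an orthonormal basis of $H$ as $\{e_0\}\cup\{e_i: i\in X\}$, where $X$ is uncountable and $0\notin X$, and put $z_i=\langle z,e_i\rangle$. Suppose that $T:C(B_H)\To C(\mu B_H)$ is an extension operator. Fix an integer $n>2\|T\|$, and then $\eps\in(0,1)$ with $1+n\eps\leq\mu^2$.

For $i\in X$, define $f_i\in C(B_H)$ by
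$$f_i(z)=\frac{z_i^2}{\max\{1-z_0^2,\ \eps\}}.$$
Every $z\in B_H$ satisfies $\sum_{i\in X}z_i^2\leq 1-z_0^2$, so
$$(\star)\qquad \Big\|\sum_{i\in A}f_i\Big\|\leq 1\quad\text{for every finite } A\subset X.$$

For $A\subset X$ with $|A|\leq n$, let
$$p_A=\sqrt{1-\eps}\;e_0+\sqrt{\eps}\,\sum_{i\in A}e_i.$$
Since $\|p_A\|^2=1+(|A|-1)\eps$, all these points lie in $\mu B_H$, and $p_{\{i\}}$ lies in $B_H$. Thus $Tf_i(p_{\{i\}})=f_i(p_{\{i\}})=1$. By the weak continuity of $Tf_i$, there is a finite set $S_i\subset X$, containing $i$, such that $Tf_i(z)>1/2$ for every $z\in\mu B_H$ that agrees with $p_{\{i\}}$ on $S_i\cup\{0\}$. In particular,
$$(\star\star)\qquad Tf_i(p_A)>1/2\quad\text{whenever } |A|\leq n \text{ and } A\cap S_i=\{i\}.$$

Let $A$ be the $n$-element set given by Lemma~\ref{free}. By $(\star)$ and $(\star\star)$,
$$\|T\|\ \geq\ T\Big(\sum_{i\in A}f_i\Big)(p_A)\ =\ \sum_{i\in A}Tf_i(p_A)\ >\ \frac n2\ >\ \|T\|,$$
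which is impossible.
\end{proof}

\begin{rem}
The argument is local. Any unit vector can serve as $e_0$, and $\|p_A-e_0\|^2\leq(n+1)\eps$, where $\eps$ may be chosen as small as we wish once $n$ is fixed. The same proof therefore rules out an extension operator $C(B_H)\To C(K)$ for every weakly compact set $K$ with $B_H\subset K\subset H$ whose norm interior contains a unit vector.
\end{rem}

\end{document}
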